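\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short existence proof for $p$-harmonic map heat flows\\
for $1\le p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barrett, Feng and Prohl that the
$p$-harmonic map heat flow into a sphere, with a fidelity term, has a global
weak solution satisfying the energy inequality for every $1\le p<\infty$.
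For $p=1$ the solution is a $BV$ solution in their sense. The proof uses a
single approximation, an under-relaxed minimizing scheme on sphere-valued
maps. One truncated form of Minty's argument identifies the limit flux for
all $p$. No penalization, parabolic theory, strong convergence of gradients,
or theory of divergence-measure fields is needed.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $\Omega\subset\R^m$ is a bounded Lipschitz domain, $T>0$ is
arbitrary, $\Omega_T:=\Omega\times(0,T)$, and $n\ge2$. Given $\lambda\ge0$ and
$g\in L^2(\Omega,\R^n)$, consider the energy
\[
J_p(v):=\frac1p\int_\Omega|\nabla v|^p\,dx
+\frac\lambda2\int_\Omega|v-g|^2\,dx,\qquad 1\le p<\infty ,
\]
whose first term is read as the total variation $|Dv|(\Omega)$ when $p=1$.
With the flux $B=|\nabla u|^{p-2}\nabla u$, its gradient flow among maps into
the unit sphere $S^{n-1}$ is
\begin{gather}
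u_t-\Div B+\lambda(u-g)=\bigl(|\nabla u|^p+\lambda(1-u\cdot g)\bigr)u,
\qquad |u|=1\qquad\text{in }\Omega_T,\label{flow}\\
B\mathbf n=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(0)=u_0 .
\label{data}
\end{gather}
One looks for weak solutions that obey the energy inequality
\begin{equation}\label{energy}
J_p(u(s))+\int_0^s\|u_t\|_{L^2(\Omega)}^2\,dt\le J_p(u_0),
\qquad 0\le s\le T .
\end{equation}

For $\lambda=0$, global weak flows into spheres were constructed by Chen
\cite{C} for $p=2$, by Chen, Hong and Hungerb\"uhler \cite{CHH} for $p>2$,
and by Misawa \cite{Mis} for $1<p<2$. Hungerb\"uhler \cite{Hu} treated
homogeneous targets. For $p=1$, regular solutions are studied in
\cite{GKY,GLM1}. The fidelity term and the case $p=1$ matter in the denoising
of color images, and this led Barrett, Feng and Prohl \cite{BFP} to study the
whole range of exponents. Their main theorem \cite[Sections 5 and 6]{BFP}
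states that \eqref{flow}--\eqref{data} has a weak solution, satisfying
\eqref{energy} for a.e.\ $s$, whenever $1\le p<\infty$, $|g|\le1$ and
$u_0\in W^{1,\max\{2,p\}}(\Omega,S^{n-1})$. Feng \cite{F} pursued their
approach for functionals of linear growth. Giacomelli, Maz\'on and Moll
discuss both papers in \cite{GMM1}. Finer notions of $BV$ solution, which also
describe the jump set, have since been developed for the circle \cite{GMM1},
for a hyperoctant of the sphere \cite{GMM2}, and for one-dimensional domains
\cite{GLM2}.

The proof in \cite{BFP} regularizes the energy, penalizes the constraint,
solves the resulting system by classical parabolic theory, and takes three
successive limits. It relies on a maximum principle, on two quoted theorems
on strong compactness of gradients and, for $p=1$, on a quoted theory of
divergence-measure tensor fields. In the arXiv version, the identification of
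$B$ for $p=1$ (Step 3 of the proof in Section 6.2) also interchanges two
limits without justification.

Our goal is a short and complete proof of this theorem, with the same notions
of solution. It is stated below as Theorems \ref{thm5} and \ref{thm6}. We need
no bound on $g$, and we assume only that
\begin{equation}\label{hyp}
u_0\in W^{1,q_0}(\Omega,S^{n-1}),\quad
\text{where $q_0=p$ if $p>1$, and $q_0>1$ is arbitrary if $p=1$.}
\end{equation}

The proof has two main ideas. The first is the approximation. For small
$\tau>0$, put $q:=p$ if $p>1$ and $q:=1+\tau$ if $p=1$. Starting from
$U^0=Y^0=u_0$, define
\begin{equation}\label{scheme}
U^k\in\argmin_{v\in W^{1,q}(\Omega,S^{n-1})}
\Bigl\{J_q(v)+\frac1{2\tau}\|v-Y^{k-1}\|_{L^2(\Omega)}^2\Bigr\},
\qquad Y^k:=(1-\tau)Y^{k-1}+\tau U^k ,
\end{equation}
and let each step last for a time $\tau^2$. The usual time discretization
(see \cite{Hu,Mis,SSW}) takes $Y^k=U^k$. Comparison with the previous step then
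gives only half of the dissipation in \eqref{energy}, as in
\cite[Section 3]{SSW}. For \eqref{scheme} the same comparison gives all of it
in the limit. Relaxed proximal steps are classical in convex optimization
\cite{EB}; formally they are explicit Euler steps for the Moreau--Yosida
regularization of the energy.

The second idea is to place two nested truncations inside the monotonicity
inequality (Lemma \ref{key}). This identifies the weak limit of the fluxes
without using strict monotonicity, and so it works for $p=1$. The lemma
combines Minty's method \cite{Min}, in the localized form used for linear
growth problems \cite{ACM}, with the truncated test functions used for
equations with $L^1$ data \cite{BM,CHH,Ev}. As in \cite{BFP}, the right-hand
side of \eqref{flow} is handled by the wedge product device of Chen \cite{C}
and Shatah \cite{Sh}.

Section \ref{sec2} contains the notation and the monotonicity lemma. The
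scheme is analyzed in Section \ref{sec3}, and its limit is taken in Section
\ref{sec4}. Sections \ref{sec5} and \ref{sec6} check that the limit is a weak
solution for $p>1$ and for $p=1$. Section \ref{sec7}, which the existence
proof does not use, applies the argument to the regularized flow underlying
the finite element method of \cite{BFP}.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $p'$ for the conjugate
exponent. Vectors and matrices carry the Euclidean product $\xi\cdot\zeta$ and
norm $|\xi|$, and $b_q(\xi):=|\xi|^{q-2}\xi$, with $b_q(0):=0$. Let
$X_p:=W^{1,p}(\Omega,\R^n)$ if $p>1$ and $X_1:=BV(\Omega,\R^n)$. Functions of
$t$ with values in $BV$, or in the space $\mathcal M(\Omega)$ of finite
measures, are understood to be weakly* measurable.

If the spatial gradient $Du$ is a measure, $\nabla u$ denotes its Lebesgue
density and $D^su$ its singular part. For $u\in L^\infty(0,T;X_1)$ we have
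$Du=Du(t)\,dt$. A null set carrying $D^su$ has null sections for a.e.\ $t$, so
$\nabla u(\cdot,t)$ is also the density of $Du(t)$ for a.e.\ $t$.

We use three textbook facts about Sobolev and $BV$ maps; for $p=1$ see
\cite[Theorem 3.23, Proposition 3.21, Theorem 3.96]{AFP}.
\begin{itemize}
\item[(F1)] The convex sets $\{v\in X_p:|v|\le1,\ J_p(v)\le C\}$ are compact
in $L^2(\Omega)$. In particular $J_p$ is lower semicontinuous along
$L^2$-convergent sequences with $|v|\le1$.
\item[(F2)] Every $u\in X_p$ extends to a map of the same class on $\R^m$ with
$|Du|(\partial\Omega)=0$. If $|u|\le1$, projecting onto the unit ball gives
such an extension bounded by $1$.
\item[(F3)] If $u\in X_p$ and $|u|=1$, then $(\nabla u)^Tu=0$ a.e., by the
chain rule.
\end{itemize}

For $a,b\in\R^n$, let $a\wedge b$ be the skew matrix defined by
$(a\wedge b)c:=(a\cdot c)b-(b\cdot c)a$. For $n=3$ this is
$(a\times b)\times c$, so our notation matches that of \cite{BFP}. For
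$B\in\R^{n\times m}$ with columns $B^{(l)}$, the $m$-tuple $A=B\wedge a$ has
components $A^{(l)}:=B^{(l)}\wedge a$. We write $Ac$ for the matrix with
columns $A^{(l)}c$, and $A\wedge\xi:=\sum_lA^{(l)}\xi^{(l)}$ for
$\xi\in\R^{n\times m}$. If $|a|=1$ and $B^Ta=0$, then
\begin{equation}\label{alg}
(B\wedge a)a=-B,\qquad
(B\wedge a)\wedge\xi=(B\cdot\xi)a-B\xi^Ta,\qquad
|(B\wedge a)\wedge\xi|\le|B|\,|\xi| .
\end{equation}
The identities are immediate. For the inequality, note that $(B\cdot\xi)a$ and
$B\xi^Ta$ are orthogonal, that their lengths are at most $|B|\,|\xi-aa^T\xi|$
and $|B|\,|\xi^Ta|$, and that $|\xi-aa^T\xi|^2+|\xi^Ta|^2=|\xi|^2$.

The first lemma is standard. The subscript $\rho$ denotes convolution with a
nonnegative even mollifier of radius $\rho$.

\begin{lemma}\label{moll}
Let $u$ be a bounded map on an open subset $O$ of $\R^m$ or of $\R^m\times\R$,
and let $Du$ be a finite measure. As $\rho\to0$, $u_\rho\to u$ boundedly and
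a.e., and
\begin{equation}\label{sing}
\limsup_{\rho\to0}\int\varphi\,|\nabla u_\rho-\nabla u|
\le\int\varphi\,d|D^su|
\end{equation}
for every bounded Borel function $\varphi\ge0$ that has compact support in $O$
and is continuous $|D^su|$-a.e. If $Du\in L^p_{\rm loc}(O)$, then
$\nabla u_\rho\to\nabla u$ in $L^p_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
Only \eqref{sing} needs comment. We have
$\nabla u_\rho=(\nabla u)_\rho+(D^su)_\rho$, and the first term tends to
$\nabla u$ in $L^1_{\rm loc}$. For the second,
$\int\varphi|(D^su)_\rho|\le\int\varphi_\rho\,d|D^su|\to\int\varphi\,d|D^su|$
by dominated convergence.
\end{proof}

The second lemma is the core of the proof.

\begin{lemma}\label{key}
Let $1\le p<\infty$ and $1<q_j\to p$. Let $u_j\in L^{q_j}(0,T;X_{q_j})$ and
$B_j:=b_{q_j}(\nabla u_j)$. Assume that
\begin{itemize}
\item[\rm(i)] $u_j\to u$ a.e.\ in $\Omega_T$, where $u\in L^\infty(0,T;X_p)$
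and $|u|\le1$;
\item[\rm(ii)] $B_j\rightharpoonup B$ in $L^r(\Omega_T)$ for some $r>1$, and
$B\in L^{p'}(\Omega_T)$;
\item[\rm(iii)] $\bigl|\int_{\Omega_T}B_j\cdot\nabla v\bigr|\le
K\|v\|_{L^\infty}$ for all bounded $v\in L^{q_j}(0,T;X_{q_j})$, with $K$
independent of $j$.
\end{itemize}
Then, a.e.\ in $\Omega_T$, $B=b_p(\nabla u)$ if $p>1$, and
$B\cdot\nabla u\ge|\nabla u|$ if $p=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: A truncated monotonicity inequality.}
Choose a bounded $\phi\in C^1(\R)$ with $0\le\phi'\le1$ and $\phi(s)=s$ on
$[-1,1]$. Define two bounded $C^1$ maps of $\R^n$ by
\[
F(z):=(\phi(z_1),\dots,\phi(z_n)),\qquad H(z):=(1-|z|^2)_+^2\,z .
\]
Their Jacobian matrices $M=F'(z)$ and $N=H'(z)$ equal $I$ at $z=0$. The matrix
$M$ is diagonal with entries in $[0,1]$. The matrix $N$ is symmetric, and for
$s=|z|^2\le1$ its eigenvalues $(1-s)^2$ and $(1-s)(1-5s)$ lie in $[-1,1]$. We
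claim that, for all $z$, all $q>1$ and all $\xi,\zeta\in\R^{n\times m}$,
\begin{equation}\label{mono}
b_q(\xi)\cdot(M\xi-N\zeta)-b_q(\zeta)\cdot(N\xi-\zeta)\ge0 .
\end{equation}
If $|z|\ge1$, then $N=0$ and the left side is
$b_q(\xi)\cdot M\xi+|\zeta|^q\ge0$. If $|z|<1$, then $M=I$, and by the
Cauchy--Schwarz inequality the left side is at least
$(|\xi|^{q-1}-|\zeta|^{q-1})(|\xi|-|\zeta|)\ge0$.

\medskip
\emph{Step 2: Replacing $\nabla u_j$ by a smooth gradient.}
Fix a constant matrix $\zeta\ne0$, a function
$0\le\varphi\in C_c^\infty(\Omega_T)$, and $\eta>0$. Let $u_\rho$ be the
space-time mollification of $u$, extended by zero, and set
\[
z_j:=\frac{u_j-u_\rho}{\eta},\qquad M_j:=F'(z_j),\qquad N_j:=H'(z_j),
\qquad\beta_j:=b_{q_j}(\zeta).
\]
The chain rule gives $M_j\nabla u_j=M_j\nabla u_\rho+\eta\nabla[F(z_j)]$ and
$N_j\nabla u_j=N_j\nabla u_\rho+\eta\nabla[H(z_j)]$. Take $\xi=\nabla u_j$ in
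\eqref{mono}, multiply by $\varphi$ and integrate. This yields
\begin{equation}\label{approx}
\int_{\Omega_T}\varphi\,\bigl\{B_j\cdot(M_j\nabla u_\rho-N_j\zeta)
-\beta_j\cdot(N_j\nabla u_\rho-\zeta)\bigr\}\ge-\eta R_j ,
\end{equation}
where, since $\beta_j$ is constant,
\begin{align*}
R_j&:=\int_{\Omega_T}\varphi\,\bigl\{B_j\cdot\nabla[F(z_j)]
-\beta_j\cdot\nabla[H(z_j)]\bigr\}\\
&\phantom{:}=\int_{\Omega_T}\bigl\{B_j\cdot\nabla[\varphi F(z_j)]
-F(z_j)\cdot B_j\nabla\varphi+H(z_j)\cdot\beta_j\nabla\varphi\bigr\}.
\end{align*}
Because $F$ and $H$ are bounded, (ii) and (iii) give $|R_j|\le C$, with $C$
independent of $j$, $\rho$ and $\eta$.

\medskip
\emph{Step 3: Passing to the limit.}
As $j\to\infty$, $M_j$ and $N_j$ converge boundedly and a.e.\ to
$M^\rho:=F'((u-u_\rho)/\eta)$ and $N^\rho:=H'((u-u_\rho)/\eta)$. By (ii),
\eqref{approx} becomes
\[
\int_{\Omega_T}\varphi\,\bigl\{B\cdot(M^\rho\nabla u_\rho-N^\rho\zeta)
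-b_p(\zeta)\cdot(N^\rho\nabla u_\rho-\zeta)\bigr\}\ge-C\eta .
\]
Replacing $\nabla u_\rho$ by $\nabla u$ changes the integrand by at most
$\varphi\,(|B|+|\zeta|^{p-1})|\nabla u_\rho-\nabla u|$. For fixed $\eta$, both
$M^\rho$ and $N^\rho$ tend to $I$ boundedly and a.e.\ as $\rho\to0$. Let
$\rho\to0$, using Lemma \ref{moll}, and then let $\eta\to0$. We obtain
\[
\int_{\Omega_T}\varphi\,(B-b_p(\zeta))\cdot(\nabla u-\zeta)
\ge-c\int_{\Omega_T}\varphi\,d|D^su| ,
\]
where $c=0$ if $p>1$ and $c=\|B\|_{L^\infty}+1$ if $p=1$. Since $\varphi$ is
arbitrary, this is an inequality between measures. Its absolutely continuous
part reads
\[
(B-b_p(\zeta))\cdot(\nabla u-\zeta)\ge0\qquad\text{a.e.\ in }\Omega_T .
\]
By density and continuity, this holds for all $\zeta\ne0$ outside one null
set, and also for $\zeta=0$ if $p>1$. Fix a point outside that set. If $p>1$,
take $\zeta=\nabla u-s\xi$, divide by $s$ and let $s\downarrow0$. Then
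$(B-b_p(\nabla u))\cdot\xi\ge0$ for every $\xi$, so $B=b_p(\nabla u)$. If
$p=1$, there is nothing to prove where $\nabla u=0$, and elsewhere we take
$\zeta=\frac12\nabla u$.
\end{proof}

\section{Solvability and energy law of the scheme \eqref{scheme}}\label{sec3}

Assume \eqref{hyp}, and let $\tau\in(0,1)$ be so small that $q\le q_0$. Put
$t_k:=k\tau^2$ and $u^\tau(0)=y^\tau(0):=u_0$. For $t\in(t_{k-1},t_k]$ put
\[
u^\tau(t):=U^k,\qquad
y^\tau(t):=Y^{k-1}+\frac{t-t_{k-1}}{\tau}\,(U^k-Y^{k-1}).
\]
Then $y^\tau(t_k)=Y^k$, so $y^\tau$ is continuous and piecewise linear in $t$.
We also set
\[
B^\tau:=b_q(\nabla u^\tau),\qquad f^\tau:=y^\tau_t+\lambda(u^\tau-g).
\]

\begin{theorem}\label{thm3}
The minimizers in \eqref{scheme} exist. For all bounded $v\in L^q(0,T;X_q)$,
\begin{equation}\label{EL}
\int_{\Omega_T}\bigl\{B^\tau\cdot\nabla v+f^\tau\cdot v\bigr\}
=\int_{\Omega_T}\bigl(|\nabla u^\tau|^q+f^\tau\cdot u^\tau\bigr)\,
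u^\tau\cdot v ,
\end{equation}
and for all $s\ge0$,
\begin{equation}\label{dlaw}
J_q(u^\tau(s))+\frac1{2\tau}\|u^\tau(s)-y^\tau(s)\|^2
+\Bigl(1-\frac\tau2\Bigr)\int_0^s\|y^\tau_t\|^2\,dt\le J_q(u_0).
\end{equation}
\end{theorem}

\begin{proof}
Write $G(v,y):=J_q(v)+\frac1{2\tau}\|v-y\|^2$. Since $q>1$, and the constraint
is weakly closed by Rellich's theorem, the direct method gives a minimizer
$U=U^k$ of $G(\cdot,Y^{k-1})$.

For bounded $v\in X_q$, differentiate $G(\cdot,Y^{k-1})$ along the curve
$(U+\sigma v)/|U+\sigma v|$ at $\sigma=0$. Its velocity there is
$\tilde v=v-(U\cdot v)U$. Since $y^\tau_t=(U-Y^{k-1})/\tau$, we get
$\int_\Omega\{B^\tau\cdot\nabla\tilde v+f^\tau\cdot\tilde v\}=0$ on
$(t_{k-1},t_k)$. By (F3),
$B^\tau\cdot\nabla[(U\cdot v)U]=|\nabla U|^q\,U\cdot v$. Integration in time
gives \eqref{EL}.

Let $s\in(t_{k-1},t_k]$ and $\theta:=(s-t_{k-1})/\tau\le\tau$. Then
$U^k-y^\tau(s)=(1-\theta)(U^k-Y^{k-1})$, so
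\begin{align*}
G(U^k,y^\tau(s))
&=G(U^k,Y^{k-1})-\Bigl(1-\frac\theta2\Bigr)\frac\theta\tau\|U^k-Y^{k-1}\|^2\\
&\le G(U^{k-1},Y^{k-1})
-\Bigl(1-\frac\tau2\Bigr)\int_{t_{k-1}}^s\|y^\tau_t\|^2\,dt
\end{align*}
by the minimality of $U^k$. Since $G(U^0,Y^0)=J_q(u_0)$, induction on $k$
gives \eqref{dlaw}.
\end{proof}

\section{Passing to the limit as $\tau\to0$}\label{sec4}

From now on, $u_\rho$ denotes the spatial mollification of the extension of
$u(t)$ given by (F2).

\begin{theorem}\label{thm4}
Let $1\le p<\infty$ and assume \eqref{hyp}. There exist
$u\in L^\infty(0,T;X_p)\cap H^1(0,T;L^2(\Omega))$ and
$B\in L^{p'}(\Omega_T,\R^{n\times m})$ with the following properties, where
$f:=u_t+\lambda(u-g)$.
\begin{itemize}
\item[\rm(a)] $|u|=1$ a.e., $u(0)=u_0$, and \eqref{energy} holds.
\item[\rm(b)] $B=b_p(\nabla u)$ if $p>1$, and $|B|\le1$ if $p=1$. In both
cases, a.e.\ in $\Omega_T$,
\[
B^Tu=0,\qquad B\cdot\nabla u=|\nabla u|^p,\qquad
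(B\wedge u)\wedge\nabla u=|\nabla u|^pu .
\]
\item[\rm(c)] For a.e.\ $t$ we have $\Div(B\wedge u)=f\wedge u$ in $\Omega$,
and every $v\in C^1(\overline\Omega,\R^n)$ satisfies
\begin{equation}\label{lim}
\int_\Omega\bigl\{B\cdot\nabla v+f\cdot v-\lambda(1-u\cdot g)\,u\cdot v\bigr\}
=\lim_{\rho\to0}\int_\Omega v\cdot\bigl((B\wedge u)\wedge\nabla u_\rho\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Compactness and the energy inequality.}
Young's inequality gives $J_p\le J_q+\tau|\Omega|$, and
$J_q(u_0)\to J_p(u_0)$ by dominated convergence. By \eqref{dlaw}, all the maps
$u^\tau(t)$ therefore lie in one of the convex compact sets in (F1). So do
their convex combinations $y^\tau(t)$. Moreover $y^\tau_t$ is bounded in
$L^2(\Omega_T)$, and $\|u^\tau(t)-y^\tau(t)\|^2\le C\tau$. By the
Arzel\`a--Ascoli theorem, along a sequence $\tau\to0$,
\[
y^\tau(t),\,u^\tau(t)\to u(t)\ \text{ in $L^2(\Omega)$, uniformly in $t$},
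\qquad y^\tau_t\rightharpoonup u_t\ \text{ in }L^2(\Omega_T),
\]
and we may assume that $u^\tau\to u$ a.e. In particular
$f^\tau\rightharpoonup f$ in $L^2(\Omega_T)$. Statement (a) follows from these
convergences, \eqref{dlaw} and lower semicontinuity.

\medskip
\emph{Step 2: Identifying the flux.}
If $p>1$, then $B^\tau$ is bounded in $L^{p'}(\Omega_T)$. If $p=1$, then
$|B^\tau|=|\nabla u^\tau|^\tau$ is bounded in $L^2(\Omega_T)$. Let $B$ be the
weak limit along a further subsequence. For $p=1$ we have
$|B^\tau|\le1+\tau|\nabla u^\tau|$ and $\tau\nabla u^\tau\to0$ in $L^1$, so
$|B|\le1$. The relation $(B^\tau)^Tu^\tau=0$ passes to the limit.

By \eqref{EL} and \eqref{dlaw}, hypothesis (iii) of Lemma \ref{key} holds. The
lemma gives $B=b_p(\nabla u)$ for $p>1$. For $p=1$ it gives
$B\cdot\nabla u\ge|\nabla u|$, and equality follows from $|B|\le1$. The last
identity in (b) now follows from \eqref{alg} and (F3).

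\medskip
\emph{Step 3: The wedge product identity.}
In \eqref{EL} take $v=\psi Ru^\tau$, where $\psi\in C^1(\overline{\Omega_T})$
and $R$ is a constant skew matrix. Since $u^\tau\cdot Ru^\tau=0$ and
$B^\tau\cdot R\nabla u^\tau=0$, we get
$\int_{\Omega_T}(B^\tau\nabla\psi+\psi f^\tau)\cdot Ru^\tau=0$. The first
factor converges weakly and the second boundedly and a.e., so the identity
passes to the limit. As $R$ is arbitrary and $C^1(\overline\Omega)$ is
separable, for a.e.\ $t$ we have
\begin{equation}\label{cons}
\int_\Omega(B\nabla\psi+\psi f)\wedge u\,dx=0
\qquad\text{for all }\psi\in C^1(\overline\Omega).
\end{equation}
In particular $\Div(B\wedge u)=f\wedge u$. Now take $\psi=v_i(u_\rho)_k$ in
the $(i,k)$ entry of \eqref{cons}, and sum over $i$ and $k$:
\[
\int_\Omega\bigl\{\nabla v\cdot(B\wedge u)u_\rho+v\cdot(f\wedge u)u_\rho
+v\cdot\bigl((B\wedge u)\wedge\nabla u_\rho\bigr)\bigr\}=0 .
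\]
In the first two terms let $\rho\to0$ by dominated convergence. We have
$(B\wedge u)u=-B$ by \eqref{alg}. Also
$(f\wedge u)u=(f\cdot u)u-f$, and $f\cdot u=\lambda(1-u\cdot g)$ because
$u_t\cdot u=0$. This proves \eqref{lim}.
\end{proof}

\section{Existence of weak solutions: the case $1<p<\infty$}\label{sec5}

\begin{definition}[{\cite[Section 5]{BFP}}]\label{def5}
Let $1<p<\infty$. A \emph{weak solution} of \eqref{flow}--\eqref{data} is a
map $u\in L^\infty(0,T;X_p)\cap H^1(0,T;L^2(\Omega))$ such that $|u|=1$ a.e.,
$u(0)=u_0$, and
\[
\int_{\Omega_T}\bigl\{u_t\cdot v+b_p(\nabla u)\cdot\nabla v
+\lambda(u-g)\cdot v\bigr\}
=\int_{\Omega_T}\bigl(|\nabla u|^p+\lambda(1-u\cdot g)\bigr)\,u\cdot v
\]
for all $v\in C^1(\overline{\Omega_T},\R^n)$.
\end{definition}

\begin{theorem}\label{thm5}
Let $1<p<\infty$, $u_0\in W^{1,p}(\Omega,S^{n-1})$ and
$g\in L^2(\Omega,\R^n)$. Then \eqref{flow}--\eqref{data} has a weak solution
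satisfying \eqref{energy}.
\end{theorem}

\begin{proof}
Take $u$ and $B$ from Theorem \ref{thm4}. For a.e.\ $t$ we have
$B(t)\in L^{p'}(\Omega)$ and $\nabla u_\rho\to\nabla u$ in $L^p(\Omega)$. By
(b), the right side of \eqref{lim} is then $\int_\Omega|\nabla u|^pu\cdot v$.
Insert $v(\cdot,t)$ and integrate in $t$.
\end{proof}

\section{Existence of weak solutions: the case $p=1$}\label{sec6}

For $p=1$, the term $|\nabla u|u$ in \eqref{flow} is interpreted in \cite{BFP}
as $(B\wedge u)\wedge Du$. This is a pairing of Anzellotti's type \cite{An}.
For bounded $A$ and $u$ with $\Div A\in L^1(\Omega)$, it is the distribution
\begin{equation}\label{pair}
\langle A\wedge Du,v\rangle
:=-\int_\Omega\bigl\{Au\cdot\nabla v+(\Div A)u\cdot v\bigr\},
\qquad v\in C_c^\infty(\Omega,\R^n).
\end{equation}
We use only this definition. The following are the conditions of \cite{BFP},
regrouped.

\begin{definition}[{\cite[Section 6.2]{BFP}}]\label{def6}
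Let $p=1$. A map $u$ is a \emph{weak solution} of \eqref{flow}--\eqref{data}
if the following hold for some $B\in L^\infty(\Omega_T,\R^{n\times m})$.
\begin{itemize}
\item[(i)] $u\in L^\infty(0,T;X_1)\cap H^1(0,T;L^2(\Omega))$, $|u|=1$ a.e.,
and $u(0)=u_0$.
\item[(ii)] $|B|\le1$, $B^Tu=0$ and $B\cdot\nabla u=|\nabla u|$ a.e.\ in
$\Omega_T$.
\item[(iii)] $\Div B\in L^2(0,T;\mathcal M(\Omega)^n)$ and
$\Div(B\wedge u)\in L^2(\Omega_T)$.
\item[(iv)] The normal trace $B\mathbf n$ defined by Green's formula vanishes.
That is, for a.e.\ $t$,
$\int_\Omega v\cdot d(\Div B)+\int_\Omega B\cdot\nabla v=0$ for all
$v\in C^1(\overline\Omega,\R^n)$.
\item[(v)] For a.e.\ $t$, $(B\wedge u)\wedge Du$ is a measure of the form
$\Phi|Du|$, with $|\Phi|\le\|B(t)\|_{L^\infty(\Omega)}$. Its Lebesgue density
is $(B\wedge u)\wedge\nabla u=|\nabla u|u$, and
$\Phi=(B\wedge u)\wedge\frac{Du}{|Du|}$ a.e.\ with respect to
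$|\nabla u|\,dx$.
\item[(vi)] With $\sigma:=(B\wedge u)\wedge Du+\lambda(1-u\cdot g)u\,dx$,
every $v\in C^1(\overline{\Omega_T},\R^n)$ satisfies
\[
\int_{\Omega_T}\bigl\{u_t\cdot v+B\cdot\nabla v+\lambda(u-g)\cdot v\bigr\}
=\int_0^T\!\!\int_\Omega v\cdot d\sigma\,dt .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm6}
Let $p=1$ and $g\in L^2(\Omega,\R^n)$. Let $u_0\in H^1(\Omega,S^{n-1})$, or
more generally $u_0\in W^{1,q_0}(\Omega,S^{n-1})$ for some $q_0>1$. Then
\eqref{flow}--\eqref{data} has a weak solution satisfying \eqref{energy}.
\end{theorem}

\begin{proof}
Take $u$, $B$ and $f$ from Theorem \ref{thm4}. That theorem gives
\eqref{energy}, (i), (ii) and the second half of (iii). Fix a time $t$ at
which (b) and (c) hold. Let $L(v)$ be the left side of \eqref{lim}, and let
$\kappa:=\|B(t)\|_{L^\infty(\Omega)}$.

\medskip
\emph{Step 1: The pairing.}
By \eqref{lim}, (b) and \eqref{alg}, every $v\in C^1(\overline\Omega,\R^n)$
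satisfies
\[
\Bigl|L(v)-\int_\Omega v\cdot u\,|\nabla u|\,dx\Bigr|
\le\kappa\limsup_{\rho\to0}\int_\Omega|v|\,|\nabla u_\rho-\nabla u|\,dx
\le\kappa\int_\Omega|v|\,d|D^su| .
\]
The last inequality is \eqref{sing} with $\varphi=|v|\mathbf 1_\Omega$, which
is admissible because $|Du|(\partial\Omega)=0$. By the Hahn--Banach theorem
and $L^1$--$L^\infty$ duality, the difference on the left equals
$\int_\Omega v\cdot\Phi^s\,d|D^su|$ for some $\Phi^s$ with
$|\Phi^s|\le\kappa$. Put $\Phi:=\Phi^s$ on a Lebesgue null set carrying
$D^su$, and $\Phi:=u$ elsewhere. Then
\begin{equation}\label{rep}
L(v)=\int_\Omega v\cdot\Phi\,d|Du|
\qquad\text{for all }v\in C^1(\overline\Omega,\R^n).
\end{equation}
At a.e.\ point where $\nabla u\neq0$, (b) gives
$u=(B\wedge u)\wedge\frac{\nabla u}{|\nabla u|}$. Thus $\Phi$ has the required
form there, and $|\Phi|\le\kappa$ holds $|Du|$-a.e.\ by \eqref{alg}.

For $A=B\wedge u$ we have $Au=-B$ and $(\Div A)u=\lambda(1-u\cdot g)u-f$.
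Hence \eqref{pair} says that $\langle A\wedge Du,v\rangle=L(v)$ for
$v\in C_c^\infty$. So $A\wedge Du=\Phi|Du|$, and (v) is proved.

\medskip
\emph{Step 2: The equation and the boundary condition.}
We can now write \eqref{rep} as
\begin{equation}\label{final}
\int_\Omega\bigl\{B\cdot\nabla v+f\cdot v\bigr\}\,dx
=\int_\Omega v\cdot d\sigma
\qquad\text{for all }v\in C^1(\overline\Omega,\R^n).
\end{equation}
This shows that $\sigma$ is weakly* measurable in $t$, and integration in $t$
gives (vi). Taking $v$ with compact support gives $\Div B=f\,dx-\sigma$. Since
$f\in L^2(\Omega_T)$ and $|\sigma|(\Omega)$ is bounded in $t$, (iii) follows.
Substituting $\Div B=f\,dx-\sigma$ back into \eqref{final} gives (iv).
\end{proof}

\begin{remark}
Definition \ref{def6} requires the identity $B\cdot Du=|Du|$ only for the
absolutely continuous parts. We assert nothing about this identity on the
singular set, and we do not claim that $u$ is a solution in the finer sense of
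\cite{GMM1,GMM2}.
\end{remark}

\section{The regularized flow and finite element approximations}\label{sec7}

The finite element method of \cite{BFP} approximates, for fixed
$\eps,\delta>0$, the Neumann problem for
\begin{equation}\label{reg}
u_t-\Div b^\eps(\nabla u)+\lambda(u-g)=\frac{1-|u|^2}{\delta}\,u,
\qquad b^\eps(\xi):=\eps^\alpha\xi+|\xi|_\eps^{p-2}\xi .
\end{equation}
Here $\alpha>0$, and $|\xi|_\eps$ is $(|\xi|^2+\eps^2)^{1/2}$ if $p<2$ and
$|\xi|$ otherwise. The corresponding energy is
\[
J^{\eps,\delta}(v):=\int_\Omega\Bigl\{\frac{\eps^\alpha}2|\nabla v|^2
+\frac1p|\nabla v|_\eps^p+\frac{(1-|v|^2)^2}{4\delta}
+\frac\lambda2|v-g|^2\Bigr\}.
\]
We do not revisit the Galerkin convergence for fixed $\eps$ and $\delta$. The
other half of the convergence theorem in \cite[Section 7]{BFP} is the limit
$\eps,\delta\to0$. Our argument covers it, with no condition on the relative
size of the two parameters.

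\begin{proposition}
Let $p^*:=\max\{2,p\}$, $u_0\in W^{1,p^*}(\Omega,S^{n-1})$ and
$\eps_j,\delta_j\to0$. Let $u_j$ be weak solutions of the Neumann problem for
\eqref{reg} with these parameters. Suppose that $u_j(0)=u_0$, that
$|u_j|\le1$, and that \eqref{energy} holds for $u_j$ with
$J^{\eps_j,\delta_j}$ in place of $J_p$. Then a subsequence converges in
$C([0,T];L^2(\Omega))$ to a weak solution of \eqref{flow}--\eqref{data}
satisfying \eqref{energy}.
\end{proposition}

\begin{proof}
It suffices to obtain (a)--(c) of Theorem \ref{thm4}. Since
$J_p\le J^{\eps_j,\delta_j}$ and $J^{\eps_j,\delta_j}(u_0)\to J_p(u_0)$,
Step 1 of its proof applies with $u_j$ in place of both $u^\tau$ and $y^\tau$.
The penalty term forces $|u|=1$.

In $B_j:=b^{\eps_j}(\nabla u_j)$, the first summand tends to $0$ in $L^2$, and
the second has length at most $|\nabla u_j|^{p-1}$. This gives (ii) of Lemma
\ref{key} along a subsequence, with $|B|\le1$ if $p=1$. Put
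$\mu_j:=(1-|u_j|^2)/\delta_j\ge0$. Testing \eqref{reg} with $u_j$ bounds
$\int_{\Omega_T}\mu_j|u_j|^2$, and the energy bounds
$\int_{\Omega_T}\mu_j(1-|u_j|^2)$. So $\mu_j$ is bounded in $L^1$, and (iii)
of the lemma holds for bounded $v\in L^{p^*}(0,T;X_{p^*})$.

The proof of Lemma \ref{key} applies with $b^{\eps_j}$ in place of $b_{q_j}$.
Indeed, $b^\eps(\xi)$ is a nonnegative multiple of $\xi$ whose length is a
nondecreasing function of $|\xi|$, which is all that \eqref{mono} requires,
and $b^{\eps_j}(\zeta)\to b_p(\zeta)$ for $\zeta\neq0$. Next, testing
\eqref{reg} with $\psi Ru_j$ gives \eqref{cons} as before. Finally, replace
$B$ by $B-uu^TB$. This ensures $B^Tu=0$ and does not increase $|B|$. It
changes neither $B\wedge u$ nor $B\cdot\nabla u$, and for $p>1$ it does not
change $B$. Thus (b) holds, and (c) follows from \eqref{cons} as in Step 3.
\end{proof}

\end{document}
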